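\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\Pin}{P_{\mathrm{in}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[A facet formula for semimixed systems]{A facet formula for semimixed
systems of polynomial equations -- root counting without Khovanskii bases}
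\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the solutions of a polynomial system whose equations are general linear
combinations of fixed polynomials. Borovik, Breiding, del Pino, Micha{\l}ek and
Zilberberg showed that this number is the mixed volume of the polytopes of
leading exponents if the fixed polynomials form a Khovanskii basis. Assuming
only that this mixed volume is positive, we prove an exact formula: the number
of solutions is the mixed volume plus finitely many nonnegative terms, indexed
by facets. This gives a necessary and sufficient condition for the mixed volume
to be the right count. It also shows that the Khovanskii property can be
replaced by one linear inequality on leading exponents for each relevant facet.

We then consider $N$ coupled resonators with $M$ frequencies and a nonlinearity
of degree $2n-1$. Their approximate stationary states number at most
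$(4n-3)^{MN}$, and we characterize equality for general linear terms. Equality
holds whenever $n$ is a prime power or $M\le2$. In particular, the count in the
cubic case is $5^{MN}$ for all $M$ and $N$.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial systems from applications are seldom general for their Newton
polytopes. Often each equation is a general combination of a few fixed
polynomials, and the Bernstein--Khovanskii--Kushnirenko (BKK) Theorem
\cite{Ber} then gives too large a number. Borovik, Breiding, del Pino,
Micha{\l}ek and Zilberberg \cite[Theorem 2.5]{BBPMZ} proved that the correct
number is the mixed volume of smaller polytopes, spanned by leading exponents.
They assume that the fixed polynomials form a Khovanskii basis and that two
associated maps are generically injective. The aim of this article is to
determine the number of solutions without these hypotheses.

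Our main result is Theorem~\ref{thm:facet}, which we now describe. Consider
\begin{equation}\label{system}
 f_i(\x)=\sum_{l=0}^{a_i}\lambda_{i,l}\,h_{i,l}(\x)=0,\qquad 1\le i\le m,
\end{equation}
in the variables $\x=(x_1,\dots,x_m)$, with fixed blocks
$\cA_i=\{h_{i,0},\dots,h_{i,a_i}\}$. Blocks may be repeated, so semimixed and
unmixed systems are included. Let $R$ be the number of solutions outside the
base locus for general coefficients. Fix any monomial order, let $Q_i$ be the
convex hull of the leading exponents in $\cA_i$, and suppose that
$D=\MV(Q_1,\dots,Q_m)$ is positive. Under a dimension condition on
$Q_1,\dots,Q_{m-1}$ we prove
\begin{equation}\label{intro_formula}
 R=D+\sum_w\varepsilon(w)\,\MV(Q_1^w,\dots,Q_{m-1}^w),\qquad \varepsilon(w)\ge0 .
\end{equation}
Here $w$ runs over facet normals of $Q_1+\dots+Q_{m-1}$ and $Q_i^w$ is the face
in direction $w$. The \emph{defect} $\varepsilon(w)$ is the rate at which leading
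terms grow in direction $w$ beyond what $Q_m$ predicts.
Theorem~\ref{thm:general} removes the dimension condition. Thus $R=D$ holds if
and only if finitely many defects vanish. Theorem~\ref{thm:exponents} and
Corollary~\ref{cor:walls} turn this into conditions on ordinary leading
exponents. They imply the theorem of \cite{BBPMZ}, and they apply to systems
whose blocks are not a Khovanskii basis for any monomial order.

The number $R$ is the intersection index of Kaveh and Khovanskii \cite{KK10}. In
the unmixed case they compute it from the volume of a Newton--Okounkov body
\cite{KK12}; in the mixed case their theorem gives an alternating sum of
volumes. Wilms \cite{Wil} writes intersection numbers of ample line bundles as
mixed volumes of such bodies, for a flag chosen to fit the bundles. In
\eqref{intro_formula} the order is arbitrary and all terms are nonnegative. Chen
\cite{Chen} gave a criterion for $R$ to equal the mixed volume of the full
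Newton polytopes. Tropical methods \cite{LY,HR,HHR} compute $R$ from an
auxiliary tropical variety. The inequality $R\ge D$ itself is a familiar
consequence of the degenerations used in Khovanskii homotopies \cite{BSW}. Our
proof borrows Bernstein's idea of counting on the curve cut out by $m-1$
equations, and the one-dimensional case of the approximation argument for
Newton--Okounkov bodies.

The motivating problem of \cite{BBPMZ} is to count approximate stationary states
of $N$ coupled resonators with $M$ frequencies and a nonlinearity of degree
$2n-1$. For $M=1$ the answer is $(4n-3)^N$, by \cite{BMMT} for $n=2$ and by
\cite{BBPMZ} in general; see \cite{HR,HoR} for tropical proofs of some cases.
For $n=2$, \cite[Proposition 6.1]{BBPMZ} gives the lower bound $5^{MN}$, with
equality checked by computer for $M=2$, $N=1$, a case reconfirmed in \cite{HHR}.
Betti and Borovik \cite{BB} solve further instances numerically. They cite
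\cite{BBPMZ} for a Khovanskii property of the whole family, but the arXiv
version of \cite{BBPMZ} leaves the count open for $M>2$. We prove the upper
bound $(4n-3)^{MN}$ for all parameters and decide when it is attained. This part
is elementary, and it provides a natural family with $R=D$ whose blocks are
never a Khovanskii basis.

\subsection*{Outline}
Section~\ref{sec:counting} introduces the defects, states the counting theorems
and gives examples. Section~\ref{sec:proofs} contains their proofs. Resonator
networks are treated in Section~\ref{sec:resonators}.

\subsection*{Notation}
We write $[m]=\{1,\dots,m\}$ and $\NN=\{0,1,\dots\}$. A product of vector spaces
is the span of the products of their elements. The leading term of $g$ is
$\LT(g)$, and its exponent is $\nu(g)$. A \emph{direction} is a primitive vector
$w\in\ZZ^m$.

\section{Leading terms and root counting}\label{sec:counting}

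Let the $h_{i,l}$ in \eqref{system} be nonzero and monic for a fixed monomial
order $\succ$. Put $V_i=\operatorname{span}_\CC\cA_i$ and
$V^\alpha=V_1^{\alpha_1}\cdots V_m^{\alpha_m}$. The \emph{base locus} is the set
of points at which all polynomials of some block vanish. For general
coefficients, the $R$ solutions outside the base locus are simple and avoid any
prescribed proper subvariety \cite{KK10}.

Put $b_{i,l}=\nu(h_{i,l})$, $Q_i=\operatorname{conv}(b_{i,0},\dots,b_{i,a_i})$
and $Q_J=\sum_{i\in J}Q_i$. The \emph{initial system} is obtained from
\eqref{system} by replacing $h_{i,l}$ with $\x^{b_{i,l}}$. We use two known
results about it.

\begin{thm}\label{thm:known}
Let the coefficients of the initial system be general.
\begin{enumerate}
\item It has $D=\MV(Q_1,\dots,Q_m)$ solutions in $(\CC^\times)^m$, and $D>0$ if
and only if $\dim Q_J\ge|J|$ for all $J\subseteq[m]$.
\item Its first $m-1$ equations define an irreducible curve in $(\CC^\times)^m$
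if
\begin{equation}\label{C}
 \dim Q_J>|J|\quad\text{for all nonempty }J\subseteq[m-1].
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Ber} and \cite[Lemma 1 and Theorem 3]{Yu}.
\end{proof}

\emph{From now on we assume $D>0$}, unless stated otherwise. For a direction
$w$, let $H_i(w)$ be the maximum of $\langle w,\cdot\rangle$ on $Q_i$, and let
$Q_i^w$ be the face where it is attained. Put
\[
 D_i(w)=\MV(Q_j^w: j\ne i),\qquad J(w)=\{i\in[m]: D_i(w)>0\},
\]
where the mixed volume is normalized by the lattice $w^\perp\cap\ZZ^m$, and
equals $1$ if $m=1$. The set $J(w)$ is empty for all but finitely many $w$.
Minkowski's formula \cite[Chapter 7, \S4]{CLO} reads
\begin{equation}\label{minkowski}
 D=\sum_w H_m(w)\,D_m(w).
\end{equation}
We also fix an integer $e\ge\max(R,1)$, for instance the B\'ezout number, and let
$U\subset\CC[\x]$ be the space of polynomials of degree at most $e$.

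\subsection{The defect of a facet}\label{sec:setup}
Suppose that we impose the first $s$ equations, where $s=m-1$ or $s=m$. The
substitution $y_{i,l}=\lambda_{i,l}h_{i,l}(\x)$ makes them independent of $\x$.
Accordingly, put
\[
 \cY=\CC[y_{i,l}: i\le s]\Big/\Big\langle\sum_l y_{i,l}: i\le s\Big\rangle,\qquad
 B=\cY[\x^{\pm1}],\qquad E=\operatorname{Frac}B .
\]
The ring $\cY$ is a polynomial ring. We take leading terms in $E$ with respect
to $\x$, treating the $y_{i,l}$ as scalars and setting
$\LT(p/q)=\LT(p)/\LT(q)$. Define
\[
 \lambda_{i,l}=y_{i,l}/h_{i,l},\qquad
 \mu_{i,l}=\LT(\lambda_{i,l})=y_{i,l}\,\x^{-b_{i,l}}\qquad(i\le s).
\]
Let $P=\CC[\lambda_{i,l}]$ and $\Pin=\CC[\mu_{i,l}]$, with fraction fields $F$
and $K$. Then $E=F(\x)$ is the function field of the incidence variety of pairs
$(\x,\lambda)$ solving the first $s$ equations outside the base locus. At the
same time, $B=\Pin[\x^{\pm1}]$ is the coordinate ring of the incidence variety
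of the first $s$ initial equations on the torus, and $E=K(\x)$.

Given $w$, choose indices $l_i$ with $b_{i,l_i}\in Q_i^w$, and write
$h_i^w=h_{i,l_i}$. Call the coefficients $\lambda_{i,l}$ and $\mu_{i,l}$ with
$l\ne l_i$ \emph{free}. The remaining ones are
\begin{equation}\label{eliminate}
 \lambda_{i,l_i}=-\sum_{l\ne l_i}\lambda_{i,l}\frac{h_{i,l}}{h_i^w},\qquad
 \mu_{i,l_i}=-\sum_{l\ne l_i}\mu_{i,l}\,\x^{b_{i,l}-b_{i,l_i}} .
\end{equation}
So $B$ is a polynomial ring in the free $\mu_{i,l}$ over $\CC[\x^{\pm1}]$. Let
$\deg_w$ be the weighted degree on $B$ in which $\x^\beta$ has weight
$\langle w,\beta\rangle$ and the free $\mu_{i,l}$ have weight $0$. We extend it
to $E$ by $\deg_w(p/q)=\deg_wp-\deg_wq$. By \eqref{eliminate} we have
$\deg_w\le0$ on $\Pin$, which also shows that $\deg_w$ does not depend on the
choice of the $l_i$.

\begin{definition}\label{def:defect}
Take $s=m-1$ and $\cM_d=PUV_m^d\subset E$. For a direction $w$ with $D_m(w)>0$,
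put
\[
 \delta_w(d)=\max\{\deg_w\LT(g): 0\ne g\in\cM_d\}-dH_m(w),\qquad
 \varepsilon(w)=\lim_{d\to\infty}\frac{\delta_w(d)}{d}.
\]
We call $\varepsilon(w)$ the \emph{defect} in direction $w$.
\end{definition}

We have $\delta_w(d)\ge0$, because $(h_m^w)^d\in\cM_d$. The existence of the
maximum and of the limit is part of the next theorem.

\subsection{The counting theorems}

\begin{thm}[{\bf The facet formula}]\label{thm:facet}
Assume \eqref{C}. For every direction $w$ with $D_m(w)>0$ we have
$\delta_w(d)=\varepsilon(w)d+O(1)$, and
\[
 R=D+\sum_{w:\,D_m(w)>0}\varepsilon(w)\,D_m(w).
\]
In particular, $R=D$ if and only if all these functions $\delta_w$ are bounded.
\end{thm}

The defects are nondecreasing in $e$, so the formula shows that they do not
depend on $e$.

To remove \eqref{C}, add a variable $\tau$ and extend $\succ$ to $\CC[\x,\tau]$.
The \emph{suspension} of \eqref{system} is the system with the $m+1$ blocks
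\[
 \cA_1\cup\tau\cA_1,\quad\dots,\quad\cA_m\cup\tau\cA_m,\quad\{1,\tau\}.
\]
Its first $m$ polytopes are the prisms $Q_i\times[0,1]$, so it always satisfies
\eqref{C}. Let $\tilde\varepsilon(w)\ge0$ be its defect in the direction $(w,0)$.

\begin{thm}\label{thm:general}
Every system \eqref{system} with $D>0$ satisfies
\[
 R=D+\sum_{w:\,J(w)\ne\emptyset}\tilde\varepsilon(w)\,\bigl(D_1(w)+\dots+D_m(w)\bigr).
\]
In particular, $R=D$ if and only if all these defects vanish.
\end{thm}

The defects can be controlled without the variables $y_{i,l}$. For
$\alpha\in\NN^m$ put
\[
 \eta_w(\alpha)=\max\{\langle w,\nu(g)\rangle: 0\ne g\in UV^\alpha\}
 -\sum_i\alpha_iH_i(w).
\]
Let $\cW=\{w: m\in J(w)\}$ if \eqref{C} holds, and
$\cW=\{w:J(w)\ne\emptyset\}$ otherwise. In the first case, $\cW$ consists only
of the directions that occur in \eqref{minkowski}.

\begin{thm}\label{thm:exponents}
\leavevmode
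\begin{enumerate}
\item If $\eta_w$ is bounded on $\NN^m$ for every $w\in\cW$, then $R=D$.
\item If $R=D$, then for every direction $w$ the function $\eta_w$ is bounded on
the set of $\alpha$ supported on $J(w)$.
\end{enumerate}
\end{thm}

These three theorems are proved in Section~\ref{sec:proofs}. We first compare
them with \cite{BBPMZ}. Let
$\phi\colon\CC^m\dashrightarrow\PP^{a_1}\times\dots\times\PP^{a_m}$ be the map
given by the blocks.

\begin{cor}\label{cor:walls}
Suppose that $\phi$ is generically injective. Then $R=D$ if every $w\in\cW$
satisfies
\begin{equation}\label{wall}
 \langle w,\nu(g)\rangle\le\sum_i\alpha_iH_i(w)\quad
 \text{for all }\alpha\in\NN^m\text{ and }0\ne g\in V^\alpha .
\end{equation}
The converse holds if $J(w)=[m]$ for all $w\in\cW$, for example if the $Q_i$
have the same normal fan.
\end{cor}
\begin{proof}
Since $\phi$ is birational onto its image, there are $\gamma\in\NN^m$ and
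$0\ne q\in V^\gamma$ with $qU\subseteq V^\gamma$. Hence \eqref{wall} implies that
$\eta_w$ is bounded. Conversely, if $g$ violates \eqref{wall}, its powers show
that $\eta_w$ is unbounded. Now apply Theorem~\ref{thm:exponents}.
\end{proof}

\begin{rem}
The Khovanskii hypothesis of \cite[Theorem 2.5]{BBPMZ} says that every leading
exponent of $V^\alpha$ is a sum of $\alpha_i$ of the vectors $b_{i,l}$ for each
$i$. This gives \eqref{wall} for all $w$, so Corollary~\ref{cor:walls} implies
that theorem when $D>0$. The case $D=0$ is immediate under the same hypothesis.
Indeed, some $J$ then has $\dim Q_J<|J|$, so
$\dim(\prod_{i\in J}V_i)^d=O(d^{|J|-1})$. The blocks in $J$ therefore map
$\CC^m$ to a variety of dimension less than $|J|$, and $R=0$. In both theorems
base points must be excluded, as the block $\{x,x^2\}$ shows.
\end{rem}

\begin{ex}
For $m=1$, let $d_-$ and $d_+$ be the smallest and largest degrees in $\cA_1$,
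and let $d_0$ be the degree of the greatest common divisor. Then $D=d_+-d_-$,
$\varepsilon(1)=0$ and $\varepsilon(-1)=d_--d_0$. The facet formula gives
$R=d_+-d_0$. \hfill$\diamond$
\end{ex}

\begin{ex}
Let $r=u^2+v^2$, $\cA_1=\{1,v,ur\}$ and $\cA_2=\{1,u,vr\}$. By
\cite[Example 2.10]{BBPMZ}, these blocks are not a Khovanskii basis for any
order. Take $u\succ v$. Then $D=5$, and $\cW$ consists of $(-1,0)$, $(0,-1)$ and
$w=(1,3)$. Condition \eqref{wall} is trivial for the first two. For the third,
put $z=ur/v$ and $t=u/v$. We must show that $\langle w,\nu(g)\rangle\le0$ on the
graded ring
\[
 \CC[\,z,\ 1/v,\ 1/(vr),\ u/(vr)\,].
\]
Each of the four generators $g$ satisfies $g^2=z^{\deg g}\psi(t)$, where $\psi$
is $1$, $t(1+t^2)$, $t^3(1+t^2)$ and $t^4$, respectively. For any homogeneous
element $g$ of the ring, $g^2/z^{\deg g}\in\CC(t)$ is therefore integral over
$\CC[t]$, hence a polynomial in $t$. The claim follows from
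$\langle w,\nu(z)\rangle=0$ and $\langle w,\nu(t)\rangle=-2$. So
Corollary~\ref{cor:walls} applies, and $R=5$. \hfill$\diamond$
\end{ex}

\begin{ex}\label{ex:gap}
Let $\cA_1=\{1,u+v\}$, $\cA_2=\{1,uv\}$ and $u\succ v$. Then $D=1$ and $R=2$.
Here every nonempty $J(w)$ has one element. The space $UV_2^d$ is spanned by
monomials, and the leading exponents of $UV_1^d$ lie in $[0,d+e]\times[0,e]$.
Thus the necessary condition in Theorem~\ref{thm:exponents}(2) holds, and it is
not sufficient in general. \hfill$\diamond$
\end{ex}

\section{Proofs of the counting theorems}\label{sec:proofs}

For $s=m-1$, the field $E$ is the function field of a curve over $F$ and of a
second curve over $K$. We will show that passing to leading terms carries linear
systems from the first curve to the second without changing their dimension.
The degree on the second curve can then be read off at its points at infinity,
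which correspond to facets.

\subsection{Leading terms on the incidence variety}
We repeatedly use the following rule. In a finite sum, collect the summands with
the largest leading exponent. If their leading terms do not add up to zero, then
they add up to the leading term of the sum.

\begin{lem}\label{lem:lift}
Let $s\in\{m-1,m\}$.
\begin{enumerate}
\item The $\mu_{i,l}$ are algebraically independent, and so are the
$\lambda_{i,l}$. For a nonzero polynomial $p$ we have $\LT(p(\lambda))=p^*(\mu)$,
where $p^*$ is a sum of some terms of $p$. In particular
$\LT(F^\times)\subseteq K$.
\item Suppose that the leading terms of $g_1,\dots,g_t\in E$ are linearly
independent over $K$. If $c_1,\dots,c_t\in F$ are not all zero, then
$\sum c_jg_j\ne0$, and its leading term is a sum of some of the
$\LT(c_j)\LT(g_j)$.
\end{enumerate}
Moreover, for $s=m$ we have $R=[E:F]\ge[E:K]=D$.
\end{lem}
\begin{proof}
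Since $D>0$, the general initial system has a solution in the torus. Hence the
$\mu_{i,l}$ are algebraically independent. The rest of (1), and then (2), follow
from the rule above. For $s=m$, the degrees $[E:F]$ and $[E:K]$ count the
solutions of the general system and of the general initial system. As
$E=K[\x]$, there is a basis of $E$ over $K$ consisting of monomials in $\x$. By
(2) it is linearly independent over $F$.
\end{proof}

For $g\in B$ with $\deg_wg\le0$, let $\bar g$ be its part of degree $0$. The
residue field $E_w$ of the valuation $-\deg_w$ is generated by the free
$\mu_{i,l}$ and the $\x^\beta$ with $\beta\in w^\perp\cap\ZZ^m$. By
\eqref{eliminate}, it is the function field of the incidence variety of the
facial equations
\[
 \sum_{l:\ b_{j,l}\in Q_j^w}\bar\mu_{j,l}\,\x^{b_{j,l}-b_{j,l_j}}=0,\qquad j\le s,
\]
on a torus of dimension $m-1$, with the remaining coefficients as additional
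coordinates. Theorem~\ref{thm:known}(1) in dimension $m-1$ gives the following,
for $s=i=m$, for $s=m-1$ and $i=m$, and likewise for $s=m$ and any $i$:
\begin{equation}\label{facial}
 D_i(w)>0\iff\text{the $\bar\mu_{j,l}$ with $j\ne i$ are algebraically independent.}
\end{equation}
If $s=m-1$ and $D_m(w)>0$, it also gives $[E_w:\CC(\bar\mu)]=D_m(w)$.

By a \emph{place} of a function field in one variable we mean a normalized
discrete valuation that is trivial on the ground field. Its degree is the degree
of its residue field.

\begin{lem}\label{lem:places}
Let $s=m-1$. The places of $E/K$ that are negative somewhere on $B$ are exactly
the $-\deg_w$ with $D_m(w)>0$. The degree of $-\deg_w$ is $D_m(w)$.
\end{lem}
\begin{proof}
If $D_m(w)>0$, then $\deg_w$ is trivial on $K$ by \eqref{facial}. So $-\deg_w$
is a place, and its degree was computed above.

Conversely, let $v$ be a place that is negative somewhere on
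$B=\Pin[\x^{\pm1}]$. Then $(v(x_1),\dots,v(x_m))=-qw$ for a direction $w$ and an
integer $q\ge1$. Consider the residues of the free $\mu_{i,l}$ and of $m-1$
monomials whose exponents form a basis of $w^\perp\cap\ZZ^m$. By
\eqref{eliminate}, the field they generate contains the image of $K$. Their
number equals the transcendence degree of $K$, so they are algebraically
independent. Hence terms of equal $w$-degree cannot cancel in the residue field,
and $v=-q\deg_w$. Thus $q=1$. Since $v$ is trivial on $K$, \eqref{facial} gives
$D_m(w)>0$.
\end{proof}

The next lemma is the only step that uses \eqref{C}.

\begin{lem}\label{lem:finite}
Let $s=m-1$ and assume \eqref{C}. Every $\Pin$-submodule of $B$ of finite rank
is finitely generated.
\end{lem}
\begin{proof}
Let $\pi\colon\operatorname{Spec}B\to\operatorname{Spec}\Pin$ be the projection.
Its general fiber is irreducible by Theorem~\ref{thm:known}(2). Hence $K$ is
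algebraically closed in $E$.

We claim that coprime elements of $\Pin$ remain coprime in the factorial ring
$B$. The map $\pi$ is smooth wherever the logarithmic gradients
$\sum_ly_{i,l}b_{i,l}$, $i\le m-1$, of the initial equations are linearly
independent. These vectors range independently, and linearly in $y$, over the
linear spaces parallel to the $Q_i$. A given linear relation among them with
support $J$ imposes $\dim Q_J$ conditions. Up to scaling, such relations form a
family of dimension $|J|-1$. By \eqref{C}, the map $\pi$ is therefore smooth
outside codimension two. So it maps no divisor into a subset of codimension two,
which proves the claim. Note also that a nonconstant element of $\Pin$ is not a
unit in $B$: the units are the $c\,\x^\beta$, and setting $y=0$ forces $\beta=0$.

Choose a nonzero $K$-derivation $\partial$ of $E$ with $\partial B\subseteq B$.
Its kernel is the algebraic closure of $K$ in $E$, which is $K$. Let $\cM$ be a
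submodule of finite rank, and let $g_1,\dots,g_t\in\cM$ be a basis of $K\cM$.
The Wronskian $\Omega=\det(\partial^{\,i-1}g_j)\in B$ is nonzero. If
$\sum c_jg_j\in\cM$ with $c_j\in K$, then $c_j\Omega\in B$ by Cramer's rule. By
the claim, the reduced denominator of $c_j$ divides $\Omega$ in $B$. Distinct
primes of $\Pin$ are coprime non-units in $B$, so only finitely many
denominators occur up to scalars. Hence $\cM\subseteq c^{-1}\sum\Pin\,g_j$ for
some $0\ne c\in\Pin$, and $\cM$ is finitely generated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:facet}}
We recall standard facts about a function field $E/k$ in one variable. For a
nonzero finite-dimensional $k$-subspace $\Gamma\subset E$ put
\[
 \deg\Gamma=\sum_{\text{places }v}\deg(v)\,\max_{0\ne g\in\Gamma}\bigl(-v(g)\bigr).
\]
This is the degree of the linear system $\Gamma$ with its base points removed,
and it is additive under products. By Riemann--Roch,
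\begin{equation}\label{RR}
 \dim\Gamma\le\deg\Gamma+O(1),
\end{equation}
with a constant that depends only on $E/k$. If $\deg\Gamma>0$, the ratios of
elements of $\Gamma$ generate over $k$ a subfield $G$ with
$[E:G]\le\deg\Gamma$. The Hilbert polynomial of the image curve gives
\begin{equation}\label{hilbert}
 \dim\Gamma^d=\frac{\deg\Gamma}{[E:G]}\,d+O(1).
\end{equation}
Throughout the proof, $s=m-1$.

\smallskip\noindent\emph{Step 1: the curve over $F$.}
The field $E/F$ belongs to the generic curve $f_1=\dots=f_{m-1}=0$, so
$\deg(FV_m)=R$. This is positive by Lemma~\ref{lem:lift}. Let $G$ be the field
generated over $F$ by ratios of elements of $V_m$. Then $[E:G]\le R\le e$ and
$E=G[\x]$. The $G$-spans of the polynomials of degree at most $0,1,2,\dots$
increase strictly until they reach $E$. Hence $U$ contains a basis of $E$ over
$G$.

It follows that $F\cM_d=FUV_m^d$ contains a direct sum of $[E:G]$ copies of
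$FV_m^d$. Its degree is $Rd+\deg(FU)$. So \eqref{RR} and \eqref{hilbert} give
\begin{equation}\label{dimF}
 \dim_FF\cM_d=Rd+O(1).
\end{equation}
Expanding the elements of $U^2$ in the basis and clearing denominators, we also
find $d_0\ge1$ and $0\ne c\in FV_m^{d_0}$ with
\begin{equation}\label{conductor}
 cU^2\subseteq FUV_m^{d_0}.
\end{equation}

\smallskip\noindent\emph{Step 2: passing to leading terms.}
Let $\cM_d^{\mathrm{in}}$ be the $\CC$-span of the leading terms of $\cM_d$.
Since $\cM_d\subset\cY\otimes\CC(\x)$, this is a $\Pin$-submodule of $B$. Put
$\Gamma_d=K\cM_d^{\mathrm{in}}$. We claim that
\begin{equation}\label{dimK}
 \dim_K\Gamma_d=\dim_FF\cM_d .
\end{equation}

Grade everything by the total degree in the $y_{i,l}$. Then $P$ and $\Pin$ are
standard graded polynomial rings in the same number of variables, and $\cM_d$ is
a finitely generated graded $P$-module. Leading terms of different $y$-degrees
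cannot cancel, so $\cM_d^{\mathrm{in}}$ is graded as well. Filtering each graded
piece of $\cM_d$ by leading exponents shows that the two modules have the same
Hilbert function. By Lemma~\ref{lem:lift}(2), the rank of $\cM_d^{\mathrm{in}}$
is at most that of $\cM_d$. By Lemma~\ref{lem:finite}, it is then finitely
generated. The Hilbert function of a finitely generated graded module determines
its rank, which proves \eqref{dimK}.

\smallskip\noindent\emph{Step 3: the curve over $K$.}
From \eqref{RR}, \eqref{dimF} and \eqref{dimK} we get
$\deg\Gamma_d\ge Rd-O(1)$. By Lemma~\ref{lem:lift}(1), the leading terms of
$F\cM_d$ lie in $\Gamma_d$. So \eqref{conductor} gives
\begin{equation}\label{product}
 \LT(c)\,\Gamma_d\,\Gamma_{d'}\subseteq\Gamma_{d+d'+d_0},
\end{equation}
and by induction $\LT(c)^{t-1}\Gamma_d^{\,t}\subseteq\Gamma_{td+(t-1)d_0}$. The
space $\Gamma_d$ contains the monomial $\x^{db_{m,0}}$ and its products with
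$x_1,\dots,x_m$. Hence its ratios generate $E$ over $K$. We compare dimensions
using \eqref{hilbert}, \eqref{dimF} and \eqref{dimK}, and let $t\to\infty$. This
yields $\deg\Gamma_d\le R(d+d_0)$. Altogether,
\begin{equation}\label{degK}
 \deg\Gamma_d=Rd+O(1).
\end{equation}

\smallskip\noindent\emph{Step 4: summing over facets.}
The space $\Gamma_d$ is spanned by elements of $B$ and contains a unit of $B$.
So a place that is nonnegative on $B$ contributes zero to $\deg\Gamma_d$. The
other places are listed in Lemma~\ref{lem:places}. Since $\Gamma_d$ is
finite-dimensional, $\deg_w$ attains a maximum on it, and does so on a leading
term of $\cM_d$. Thus $\delta_w(d)$ is finite. With \eqref{minkowski} and
\eqref{degK} we obtain
\begin{equation}\label{sum}
 \sum_wD_m(w)\,\delta_w(d)=\deg\Gamma_d-Dd=(R-D)\,d+O(1).
\end{equation}

By \eqref{product} there is a constant $C_w$ with
$\delta_w(d)+\delta_w(d')\le\delta_w(d+d'+d_0)+C_w$. So the function
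$d\mapsto\delta_w(d-d_0)-C_w$ is superadditive for $d\ge d_0$. It is $O(d)$ by
\eqref{sum}, because all $\delta_w$ are nonnegative. By Fekete's lemma the limit
$\varepsilon(w)$ exists, and $\delta_w(d)\le\varepsilon(w)d+O(1)$. Dividing
\eqref{sum} by $d$ gives the facet formula. Finally, \eqref{sum} and the upper
bounds for the other directions give $\delta_w(d)\ge\varepsilon(w)d-O(1)$.
\qed

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:exponents}}

\begin{lem}\label{lem:compare}
If $D_m(w)>0$, then
$\delta_w(d)\le\sup\{\eta_w(\alpha):\alpha\in\NN^m,\ \alpha_m=d\}$.
\end{lem}
\begin{proof}
Let $0\ne g\in\cM_d$. Substituting \eqref{eliminate} and taking a common
denominator, we find $\alpha$ with $\alpha_m=d$ such that
\[
 g=\sum_\gamma\lambda^\gamma\,\frac{c_\gamma}{\prod_{i<m}(h_i^w)^{\alpha_i}},
 \qquad 0\ne c_\gamma\in UV^\alpha .
\]
Here the $\lambda^\gamma$ are distinct monomials in the free coefficients. The
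corresponding $\mu^\gamma$ are linearly independent over $\CC[\x^{\pm1}]$, so the
leading terms of the summands cannot cancel. Each of them has $w$-degree
$\langle w,\nu(c_\gamma)\rangle-\sum_{i<m}\alpha_iH_i(w)\le\eta_w(\alpha)+dH_m(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The last equation of the suspension fixes a general value of $\tau$. So the
suspension has the same numbers $R$ and $D$, and we apply
Theorem~\ref{thm:facet} to it. Consider a direction $(w,w_0)\in\ZZ^m\times\ZZ$.

If $w\ne0$ and $w_0\ne0$, the faces of the $m$ prisms are parallel to the
$(m-1)$-dimensional space $w^\perp\times\{0\}$. Their mixed volume is zero.

If $w=0$, then $w_0=\pm1$. The exponents of $\tau$ that occur in the definition
of $\eta_{(0,\pm1)}(\alpha)$ lie between $0$ and $e+\sum_i\alpha_i$. Hence
$\eta_{(0,\pm1)}$ is bounded, and the defect vanishes by
Lemma~\ref{lem:compare}.

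If $w_0=0$, the faces are $Q_i^w\times[0,1]$. By multilinearity their mixed
volume is $D_1(w)+\dots+D_m(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
(1) If \eqref{C} holds, combine Theorem~\ref{thm:facet} with
Lemma~\ref{lem:compare}. Otherwise we use the suspension, with the same $e$. Its
spaces $UV^\alpha$ consist of polynomials in $\tau$ whose coefficients lie in
the corresponding spaces of the original system. So $\eta_{(w,0)}$ is bounded
whenever $\eta_w$ is. Lemma~\ref{lem:compare} gives $\tilde\varepsilon(w)=0$ for
$w\in\cW$, and Theorem~\ref{thm:general} gives $R=D$.

(2) Take $s=m$. For $i\in J(w)$, let $\Sigma_i\subset P$ be the set of nonzero
polynomials that do not involve $\lambda_{i,l_i}$. The $\bar\mu_{j,l}$ with
$j\ne i$ are algebraically independent by \eqref{facial}, and they do not
involve the free coefficients of the $i$-th equation. With
Lemma~\ref{lem:lift}(1) we get $\deg_w\LT(p)=0$ for $p\in\Sigma_i$. Let
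$\mathcal O$ be the localization of $P$ at all these sets $\Sigma_i$. Then
$\deg_w\LT\le0$ on $\mathcal O$.

We claim that for $i\in J(w)$ the ratios $z_{i,l}=h_{i,l}/h_i^w$ are integral
over $\mathcal O$. Let $F'=\CC(\lambda_{j,l}:j\ne i)$. The field $F'(\x)$ has
transcendence degree one over $F'$, and the free $\lambda_{i,l}$ are
algebraically independent over it. By \eqref{eliminate}, $\lambda_{i,l_i}$ is a
generic linear form on $\operatorname{Spec}F'[z_{i,0},\dots,z_{i,a_i}]$, which
has dimension at most one. By Noether normalization, the $z_{i,l}$ are integral
over $F'(\lambda_{i,l}:l\ne l_i)[\lambda_{i,l_i}]=\Sigma_i^{-1}P$. This proves
the claim.

Hence $\cM=U\,\mathcal O[z_{i,l}:i\in J(w)]$ is a finitely generated
$\mathcal O$-module. Let $g_1,\dots,g_D$ be monomials forming a basis of $E$ over
$K$. As $R=D$, Lemma~\ref{lem:lift} shows that they form a basis over $F$ too.
So $c\,\cM\subseteq\sum\mathcal O g_j$ for some $0\ne c\in P$. By
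Lemma~\ref{lem:lift}(2),
\[
 \deg_w\LT(g)\le\max_j\deg_wg_j-\deg_w\LT(c)\qquad\text{for all }0\ne g\in\cM .
\]
If $\alpha$ is supported on $J(w)$ and $g\in UV^\alpha$, then
$g/\prod_i(h_i^w)^{\alpha_i}\in\cM$. The right-hand side therefore bounds
$\eta_w(\alpha)$.
\end{proof}

\section{Coupled resonators with multiple frequencies}\label{sec:resonators}

A network of $N$ resonators with $M$ frequencies has $L=MN$ modes. Each mode has
two amplitudes $u_k,v_k$, and we put $r_k=u_k^2+v_k^2$. The stationary equations
of \cite[Section 4]{BBPMZ} have the form
\begin{equation}\label{network}
 u_k\Psi_k(\rr)+\ell_k(\mathbf u,\mathbf v)=c_k,\qquad
 v_k\Psi_k(\rr)+\ell'_k(\mathbf u,\mathbf v)=c'_k,\qquad 1\le k\le L .
\end{equation}
The linear forms $\ell_k,\ell'_k$ describe detuning, damping, parametric drive
and coupling. The polynomials $\Psi_k$ have degree at most $n-1$, where $n\ge2$.
Let $\Psi_k^\circ$ be the part of degree $n-1$. We say that the \emph{linear
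terms are general} if the constants $c_k,c'_k$ are general and the linear map
$(\ell,\ell')$ is general in some vector space that contains all diagonal maps.
Any pattern of couplings is thus allowed.

\begin{thm}\label{thm:network}
The system \eqref{network} has at most $(4n-3)^L$ isolated complex solutions. If
the linear terms are general, it has exactly $(4n-3)^L$ solutions if and only if
\begin{equation}\label{ND}
 r_1\Psi_1^\circ(\rr)=\dots=r_L\Psi_L^\circ(\rr)=0
 \quad\text{has only the solution }\rr=0 .
\end{equation}
\end{thm}
\begin{proof}
As in \cite{HHR}, we name the nonlinear factors by new variables. On
$\PP^{2L}\times(\PP^1)^L$, with coordinates $[x_0:\mathbf u:\mathbf v]$ and
$[z_k:z_k']$, consider
\begin{equation}\label{homogeneous}
\begin{gathered}
 z_ku_k+z_k'(\ell_k-c_kx_0)=0,\qquad z_kv_k+z_k'(\ell'_k-c'_kx_0)=0,\\
 z_kx_0^{2n-2}=z_k'\,x_0^{2n-2}\,\Psi_k(\rr/x_0^2).
\end{gathered}
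\end{equation}
Where $x_0\ne0$, the last equation forces $z_k'\ne0$, and we recover
\eqref{network}. Let $\xi$ and $\zeta_k$ be the hyperplane classes. Since
$\zeta_k^2=0$, the multihomogeneous B\'ezout number is
\[
 \int\prod_{k=1}^L(\xi+\zeta_k)^2\bigl((2n-2)\xi+\zeta_k\bigr)
 =\bigl(1+2(2n-2)\bigr)^L=(4n-3)^L .
\]
This number also bounds the number of connected components of the zero set of
\eqref{homogeneous}. Indeed, the incidence variety of all systems of these
multidegrees is irreducible and proper over the smooth coefficient space. Its
Stein factorization is a finite cover of degree $(4n-3)^L$. This proves the
upper bound.

For general constants, the solutions of \eqref{network} are finite in number and
simple, by generic smoothness. By the previous paragraph and B\'ezout's theorem,
there are $(4n-3)^L$ of them if and only if \eqref{homogeneous} has no solution
with $x_0=0$. Put $\Delta_k=u_k\ell'_k-v_k\ell_k$. A solution with $x_0=0$ exists
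if and only if some $(\mathbf u,\mathbf v)\ne0$ satisfies, for each $k$,
\begin{equation}\label{infinity}
 u_k=v_k=0\qquad\text{or}\qquad\Psi_k^\circ(\rr)=\Delta_k=0 .
\end{equation}

If \eqref{ND} holds, then \eqref{infinity} implies $r_k=\Delta_k=0$ for all $k$.
For $\ell_k=0$ and $\ell_k'=v_k$ these $2L$ quadrics have no common zero in
$\PP^{2L-1}$. The same is then true for general linear terms, so there is no
solution with $x_0=0$.

If \eqref{ND} fails, let $\rr^0\ne0$ be a solution, with support $T$. Set
$u_k=v_k=0$ for $k\notin T$. Impose the $|T|-1$ quadrics which say that $\rr$ is
a multiple of $\rr^0$, and the $|T|$ quadrics $\Delta_k=0$ for $k\in T$. They
have a common zero in $\PP^{2|T|-1}$, and it satisfies \eqref{infinity}.
\end{proof}

Condition \eqref{ND} holds for $\Psi_k=r_k^{n-1}$, hence for general $\Psi_k$.
We turn to the polynomials that come from a restoring force
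$\alpha_1X^3+\dots+\alpha_{n-1}X^{2n-1}$ with $\alpha_{n-1}\ne0$. For one
resonator, write $X=\sum_{k=1}^M(u_k\cos\theta_k+v_k\sin\theta_k)$. We average
over independent phases, as is appropriate for rationally independent
frequencies. The multinomial theorem gives
\[
 \langle X^{2j}\rangle=4^{-j}\binom{2j}{j}W_j(\rr),\qquad
 W_j(\rr)=\sum_{\beta\in\NN^M,\ |\beta|=j}\binom{j}{\beta}^2\rr^\beta .
\]
Differentiating with respect to $u_k$ and $v_k$, we obtain \eqref{network} with
\begin{equation}\label{physical}
 \Psi_k=\sum_{j=2}^n\frac{\alpha_{j-1}}{j\,4^j}\binom{2j}{j}
 \frac{\partial W_j}{\partial r_k},
\end{equation}
evaluated at the $M$ modes of the resonator to which $k$ belongs. For $n=2$ this
is $\frac38\alpha_1(r_k+2\sum_{j\ne k}r_j)$, as in \cite[Section 6]{BBPMZ}.

\begin{cor}\label{cor:physical}
Let each $\Psi_k$ be a nonzero multiple of \eqref{physical}, and let the linear
terms be general. If $n$ is a prime power or $M\le2$, then \eqref{network} has
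exactly $(4n-3)^{MN}$ solutions. In particular, for $n=2$ it has $5^{MN}$
solutions for all $M$ and $N$.
\end{cor}
\begin{proof}
Condition \eqref{ND} splits over the resonators. It says that the $M$ integer
forms
\[
 \frac{r_k}{n}\frac{\partial W_n}{\partial r_k}
 =\sum_{|\beta|=n,\ \beta_k\ge1}\binom n\beta\binom{n-1}{\beta-\mathbf e_k}\rr^\beta
\]
have no common nontrivial zero. Let $n$ be a power of the prime $p$. Then $p$
divides $\binom n\beta$ unless $\rr^\beta$ is a pure power. So the $k$-th form is
congruent to $r_k^n$ modulo $p$. The resultant is congruent to $1$, and hence
nonzero. (Reduction of $W_n$ modulo a prime is also used in \cite{PP}, for a
different nondegeneracy condition.)

The case $M=1$ is clear. For $M=2$ we have
$W_n=(r_1-r_2)^n\,\mathrm{Leg}_n\bigl(\frac{r_1+r_2}{r_1-r_2}\bigr)$, where
$\mathrm{Leg}_n$ is the Legendre polynomial. Its $n$ roots are simple and lie in
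$(-1,1)$. So $W_n$ is a product of distinct linear forms, none of which is a
coordinate. This gives \eqref{ND}.
\end{proof}

The lifted equations show that Theorem~\ref{thm:exponents} reaches systems of
any size to which \cite[Theorem 2.5]{BBPMZ} does not apply.

\begin{ex}
Let $L\ge2$. In the $m=3L$ variables $u_k,v_k,z_k$, take the blocks
\begin{gather*}
 \cA_k=\{1,u_1,v_1,\dots,u_L,v_L,\ u_kz_k\},\qquad
 \cA'_k=\{1,u_1,v_1,\dots,u_L,v_L,\ v_kz_k\},\\
 \cA''_k=\{z_k\}\cup\{\rr^\beta:|\beta|\le n-1\},
\end{gather*}
with $\cA''_L$ last. By Theorem~\ref{thm:network}, $R=(4n-3)^L$. Fix any
monomial order. By symmetry we may assume $u_k\succ v_k$ for all $k$.

The blocks are not a Khovanskii basis. Indeed, the product of the spans of
$\cA_1,\cA_2,\cA_1'',\cA_2''$ contains
\[
 (u_1z_1)(u_1)(r_2)(z_2)-(u_2)(u_2z_2)(z_1)(r_1)=z_1z_2(u_1^2v_2^2-u_2^2v_1^2).
\]
A product of leading monomials from these four blocks that has degree two in
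$\mathbf v$ and is divisible by $z_1z_2$ contains no $u_k$.

Nevertheless $R=D$. Let a nonempty set $J$ of blocks contain $\cA_k$ or $\cA_k'$
exactly for $k\in S$, and $\cA''_k$ exactly for $k\in T$. Then $\dim Q_J$ is
$2L+|S\cup T|$ if $S\ne\emptyset$, and $L+|T|$ otherwise. Since
$|J|\le2|S|+|T|$, this gives $D>0$ and \eqref{C}.

Now let $w\in\cW$, and write $w(u_k),w(v_k),w(z_k)$ for its entries. Put
$\rho=\max(0,w(u_1),\dots,w(u_L))$. Suppose that $\max_kw(v_k)>\rho$, and let
$I$ be the set of indices attaining this maximum. For $k\in I$ the face of the
polytope of $\cA'_k$ is not a point, so $w(z_k)\le0$. The $|I|$ blocks $\cA_k$
with $k\in I$ then have the same face, a simplex of dimension $|I|-1$. This
contradicts $D_m(w)>0$. So $w(v_k)\le\rho$ for all $k$. Consequently, every
monomial occurring in the $i$-th block has $w$-degree at most $H_i(w)$. Thus
$\eta_w$ is bounded, and Theorem~\ref{thm:exponents}(1) gives $R=D$.
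\hfill$\diamond$
\end{ex}

\section{Summary and outlook}
Whenever the mixed volume of the leading exponents is positive, the number of
solutions exceeds it by a nonnegative sum over facets. No Khovanskii basis and
no injectivity assumption is needed for this formula.

Two questions remain open. First, the sufficient and the necessary condition of
Theorem~\ref{thm:exponents} can differ when some $w\in\cW$ has $J(w)\ne[m]$.
There our exact criterion uses the modules $\cM_d$, and we do not know a facet
criterion in terms of the leading exponents of the spaces $V^\alpha$ alone.
Second, we have not decided whether the polynomials \eqref{physical} satisfy
\eqref{ND} when $M\ge3$ and $n$ is not a prime power. The first such case is a
nonlinearity of degree $11$. For these parameters $(4n-3)^{MN}$ is an upper
bound, and it is the exact count for general $\Psi_k$.

\begin{thebibliography}{99}

\bibitem{Ber} D.~N. Bernstein, \emph{The number of roots of a system of
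equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{BB} B.~Betti and V.~Borovik, \emph{The SagbiHomotopy.jl package for
solving polynomial systems}, arXiv:2506.06264.

\bibitem{BBPMZ} V.~Borovik, P.~Breiding, J.~del Pino, M.~Micha{\l}ek and
O.~Zilberberg, \emph{Khovanskii bases for semimixed systems of polynomial
equations -- a case of approximating stationary nonlinear Newtonian dynamics},
arXiv:2306.07897.

\bibitem{BMMT} P.~Breiding, M.~Micha{\l}ek, L.~Monin and S.~Telen, \emph{The
algebraic degree of coupled oscillators}, arXiv:2208.08179.

\bibitem{BSW} M.~Burr, F.~Sottile and E.~Walker, \emph{Numerical homotopies from
Khovanskii bases}, Math. Comp. 92 (2023), 2333--2353.

\bibitem{Chen} T.~Chen, \emph{A geometric criterion on the equality between BKK
bound and intersection index}, arXiv:1812.05408.

\bibitem{CLO} D.~Cox, J.~Little and D.~O'Shea, \emph{Using Algebraic Geometry},
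2nd ed., Springer, 2005.

\bibitem{HHR} P.~A. Helminck, O.~Henriksson and Y.~Ren, \emph{A tropical method
for solving parametrized polynomial systems}, arXiv:2409.13288.

\bibitem{HR} P.~A. Helminck and Y.~Ren, \emph{Generic root counts and flatness in
tropical geometry}, arXiv:2206.07838.

\bibitem{HoR} I.~Holt and Y.~Ren, \emph{Generic root counts of tropically
transverse systems}, arXiv:2311.18018.

\bibitem{KK10} K.~Kaveh and A.~G. Khovanskii, \emph{Mixed volume and an extension
of intersection theory of divisors}, Mosc. Math. J. 10 (2010), 343--375.

\bibitem{KK12} K.~Kaveh and A.~G. Khovanskii, \emph{Newton--Okounkov bodies,
semigroups of integral points, graded algebras and intersection theory}, Ann. of
Math. 176 (2012), 925--978.

\bibitem{LY} A.~Leykin and J.~Yu, \emph{Beyond polyhedral homotopies},
J. Symbolic Comput. 91 (2019), 173--180.

\bibitem{PP} M.~Procesi and C.~Procesi, \emph{A normal form for the Schr\"odinger
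equation with analytic non-linearities}, Comm. Math. Phys. 312 (2012), 501--557.

\bibitem{Wil} R.~Wilms, \emph{Intersection numbers as mixed volumes of
Newton--Okounkov bodies}, arXiv:2502.18441.

\bibitem{Yu} J.~Yu, \emph{Do most polynomials generate a prime ideal?},
J. Algebra 459 (2016), 468--474; arXiv:1509.02050.

\end{thebibliography}
\end{document}
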